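\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Eigenvector Projections of Single-spiked Complex Wishart Matrices:
An Elementary Derivation of the Finite and Asymptotic Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathbf{u}_1,\ldots,\mathbf{u}_n$ be the eigenvectors, in increasing
order of the eigenvalues, of
$\mathbf{W}\sim\mathcal{CW}_n(m,\mathbf{I}_n+\theta\mathbf{vv}^\dagger)$,
where $m\geq n$, $\theta\geq0$, and $\|\mathbf{v}\|=1$. Put
$Z_\ell^{(n)}=|\mathbf{v}^\dagger\mathbf{u}_\ell|^2$. Dharmawansa,
Dissanayake, and Chen found the probability density function (p.d.f.) of
$Z_1^{(n)}$ in closed form, and deduced that $nZ_1^{(n)}$ converges in
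distribution to $\chi_2^2/[2(1+\theta)]$ when $m-n$ is fixed. We give short
elementary proofs of both results by working on the simplex in which the
vector of all $n$ projections lies. The p.d.f.\ follows by integrating one
Vandermonde determinant column by column. The limit law does not need the
p.d.f.: a change of scale on the simplex gives explicit two-sided tail
bounds, which prove it whenever $m/n\to1$. The double integral for the
p.d.f.\ of $Z_n^{(n)}$ is recovered as well.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that a Gaussian signal along a unit vector
$\mathbf{v}\in\mathbb{C}^n$ is observed $m\geq n\geq2$ times in white noise,
\begin{align*}
\mathbf{x}_j=\sqrt{\theta}\,s_j\mathbf{v}+\mathbf{n}_j,\qquad j=1,\ldots,m,
\end{align*}
where $\theta\geq0$ and the variables $s_j\sim\mathcal{CN}(0,1)$,
$\mathbf{n}_j\sim\mathcal{CN}_n(\mathbf{0},\mathbf{I}_n)$ are independent.
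Let $\lambda_1<\cdots<\lambda_n$ be the eigenvalues of
$\mathbf{W}=\sum_j\mathbf{x}_j\mathbf{x}_j^\dagger$, with unit eigenvectors
$\mathbf{u}_1,\ldots,\mathbf{u}_n$. The projections
$Z_\ell^{(n)}=|\mathbf{v}^\dagger\mathbf{u}_\ell|^2$ sum to one and describe
how the signal direction is shared among the sample principal components.

Most of what is known about these projections is asymptotic. The first order
phase transition of $Z_n^{(n)}$ was established in \cite{paul,bgn},
chi-squared limits for non-outlier eigenvectors in \cite{bkyy}, and large
deviations in \cite{bg}. The critical regime of the additive Gaussian models
is treated in \cite{bw,bwz}. Exact distributions for finite $m$ and $n$ are
due to Dharmawansa, Dissanayake, and Chen \cite{ddc}. Their main result
\cite[Theorem 3]{ddc} is a closed-form p.d.f.\ for $Z_1^{(n)}$, from which
they obtain the limit law of $nZ_1^{(n)}$ for fixed $m-n$
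\cite[Corollary 2]{ddc}.

The proof in \cite{ddc} represents the moment generating function of
$Z_1^{(n)}$ through a contour integral for a hypergeometric function of two
matrix arguments, and then inverts the Laplace transform. The resulting
eigenvalue integral is evaluated with a formula of Mehta for products of
characteristic polynomials, a confluent limit of that formula, a tabulated
Laguerre integral, and a rearrangement of Pochhammer symbols. The limit law
is extracted from the finite formula with Stirling numbers, Schur polynomials,
and the integral of a determinant of Bessel functions.

Here we prove the same results without these tools. From random matrix theory
we assume only the Wishart density and its classical eigen-decomposition for
$\theta=0$. Three observations shorten the argument.
\begin{enumerate}
\item Given the eigenvalues, the vector of projections has an exponential
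density on a simplex. The p.d.f.\ of one projection is just a marginal, so no
transform has to be inverted.
\item The integrand of that marginal is a single determinant in which every
column contains at most one of the variables to be integrated. In a suitable
polynomial basis, one application of the binomial theorem evaluates all the
column integrals, and the determinant of \cite{ddc} appears in its final form.
\item The event $\{Z_\ell^{(n)}\geq z\}$ is a smaller copy of the whole
simplex. Its probability is therefore an expectation in the same model with a
weaker spike. This gives the limit law with no determinant calculation.
\end{enumerate}

Several ingredients come from earlier work. The joint law of the eigenvalues
and projections is used in \cite{forr13,forr22,bg}. In particular, Biroli and
Guionnet \cite{bg} note that fixing one projection at $z$ multiplies the
parameter of the remaining spherical integral by $1-z$. This is the closest
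precursor of the third observation that we know. Lemma~\ref{lem} rests on the
exponential case of the Hermite--Genocchi formula \cite{deboor}; the related
link between splines and unitary orbits is due to Okounkov (see \cite{olsh}).
Columnwise integration goes back to Andr\'eief \cite{andreief}, and absorbing
characteristic polynomials into a larger Vandermonde determinant is the device
of Br\'ezin and Hikami \cite{bh}. The translation by $\lambda_1$ and, up to
normalization, the polynomial basis are also used in \cite{ddc}. We prove what
we need of each.

Section II collects the preliminaries. Section III derives the p.d.f.\ and the
limit law of $Z_1^{(n)}$, and then the p.d.f.\ of $Z_n^{(n)}$
\cite[Theorem 4]{ddc}. Section IV concludes, and two short appendices contain
the determinant calculation and the proof of the limit law.

\section{Preliminaries}

We write $\alpha=m-n$, $G(k)=\prod_{j=0}^{k-1}j!$, and
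$\Delta_N(\boldsymbol{y})=\det[y_j^{i-1}]_{i,j=1,\ldots,N}
=\prod_{i<j}(y_j-y_i)$. Empty products and determinants equal one, and
$1/\Gamma$ vanishes at the non-positive integers.

\begin{definition}
If the $m\geq n$ columns of $\mathbf{X}$ are independent
$\mathcal{CN}_n(\mathbf{0},\boldsymbol{\Sigma})$ vectors, the law of
$\mathbf{W}=\mathbf{XX}^\dagger$ is denoted by
$\mathcal{CW}_n(m,\boldsymbol{\Sigma})$. Up to a factor depending only on $m$
and $n$, its density on the positive definite matrices is \cite{james}
\begin{align}
\label{wishart}
(\det\boldsymbol{\Sigma})^{-m}(\det\mathbf{W})^{\alpha}
e^{-\operatorname{tr}(\boldsymbol{\Sigma}^{-1}\mathbf{W})}.
\end{align}
\end{definition}

\begin{theorem}[\cite{james}]
\label{null}
A matrix $\mathbf{W}\sim\mathcal{CW}_n(m,\mathbf{I}_n)$ has the law of
$\mathbf{U}\operatorname{diag}(\boldsymbol{\lambda})\mathbf{U}^\dagger$, where
$\mathbf{U}$ is a Haar unitary matrix independent of $\boldsymbol{\lambda}$,
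and the density of $\boldsymbol{\lambda}$ on $0<\lambda_1<\cdots<\lambda_n$ is
\begin{align*}
\frac{G(\alpha)}{G(n)G(m)}\,\Delta_n^2(\boldsymbol{\lambda})
\prod_{j=1}^n\lambda_j^\alpha e^{-\lambda_j}.
\end{align*}
\end{theorem}

\begin{definition}
For $r>0$, let
$\mathcal{S}_N(r)=\{\boldsymbol{q}\in[0,\infty)^N:\sum_jq_j=r\}$. We equip this
simplex with Lebesgue measure ${\rm d}\boldsymbol{q}$ in any $N-1$ of its
coordinates (a unit mass if $N=1$). Its volume is $r^{N-1}/(N-1)!$.
\end{definition}

\begin{lemma}
\label{lem}
Let $\beta,r>0$, and put $\phi_j(y)=y^{j-1}$ for $j<N$ and
$\phi_N(y)=e^{\beta ry}$. If $F$ is a symmetric function for which the right
side converges absolutely, then
\begin{align*}
\int\limits_{y_1<\cdots<y_N}F(\boldsymbol{y})\Delta_N^2(\boldsymbol{y})
\int\limits_{\mathcal{S}_N(r)}e^{\beta\boldsymbol{q}\cdot\boldsymbol{y}}
\dd\boldsymbol{q}\dd\boldsymbol{y}
=\beta^{1-N}\int\limits_{\mathbb{R}^N}F(\boldsymbol{y})\Delta_N(\boldsymbol{y})
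\prod_{j=1}^N\phi_j(y_j)\dd y_j.
\end{align*}
\end{lemma}

\begin{IEEEproof}
After rescaling $\boldsymbol{q}$ we may take $\beta=1$. The inner integral
$S(r)$ is the convolution on $[0,\infty)$ of the functions
$r\mapsto e^{y_jr}$. Since $e^{ar}*e^{br}=(e^{ar}-e^{br})/(a-b)$, it has the
form $\sum_ja_je^{y_jr}$. Also $S(r)=r^{N-1}/(N-1)!+O(r^N)$ as $r\to0$, by the
volume of the simplex. Hence $\sum_ja_jy_j^{i-1}$ is $0$ for $i<N$ and $1$ for
$i=N$. By Cramer's rule, $\Delta_N(\boldsymbol{y})a_j$ is the $(N,j)$ cofactor
of $[y_j^{i-1}]$, and so
\begin{align*}
\Delta_N(\boldsymbol{y})S(r)=\det[\phi_i(y_j)]_{i,j=1,\ldots,N}.
\end{align*}
As $F\Delta_N$ is antisymmetric, the $N!$ terms of this determinant give the
contributions of the $N!$ orderings of $\boldsymbol{y}$ to the right side.
\end{IEEEproof}

\section{Finite Dimensional Distributions of the Projections}

Put $\beta=\theta/(1+\theta)$. For
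$\boldsymbol{\Sigma}=\mathbf{I}_n+\theta\mathbf{vv}^\dagger$ we have
$\boldsymbol{\Sigma}^{-1}=\mathbf{I}_n-\beta\mathbf{vv}^\dagger$. By
\eqref{wishart}, the likelihood ratio with respect to $\theta=0$ is
\begin{align*}
(1-\beta)^me^{\beta\mathbf{v}^\dagger\mathbf{Wv}}
=(1-\beta)^me^{\beta\boldsymbol{q}\cdot\boldsymbol{\lambda}},
\qquad\boldsymbol{q}=\bigl(Z_1^{(n)},\ldots,Z_n^{(n)}\bigr).
\end{align*}
When $\theta=0$, Theorem~\ref{null} shows that $\mathbf{U}^\dagger\mathbf{v}$
is independent of $\boldsymbol{\lambda}$ and is distributed as a normalized
complex Gaussian vector. Thus $\boldsymbol{q}$ is distributed as $n$
independent unit exponentials divided by their sum, that is, uniformly on
$\mathcal{S}_n(1)$. For general $\theta$, the joint density of
$(\boldsymbol{\lambda},\boldsymbol{q})$ is therefore
\begin{align}
\label{joint}
p_\beta(\boldsymbol{\lambda},\boldsymbol{q})
=C_\beta\,e^{\beta\boldsymbol{q}\cdot\boldsymbol{\lambda}}
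\Delta_n^2(\boldsymbol{\lambda})\prod_{j=1}^n\lambda_j^\alpha e^{-\lambda_j},
\qquad C_\beta=\frac{(1-\beta)^mG(\alpha)}{G(n-1)G(m)}.
\end{align}
The p.d.f.\ $f_\ell$ of $Z_\ell^{(n)}$ is found by fixing $q_\ell=z\in(0,1)$
and integrating over the other variables. From now on,
\begin{align*}
N=n-1,\qquad c=\beta(1-z),\qquad\tau=\frac{c}{1-c},
\end{align*}
and Lemma~\ref{lem} is used with $r=1-z$, so that $\phi_N(y)=e^{cy}$.

\subsection{The P.D.F. of $Z_1^{(n)}$}

Write $\lambda_1=x$ and $\lambda_{j+1}=x+y_j$ for $j=1,\ldots,N$. The
projections sum to one, so
$\boldsymbol{q}\cdot\boldsymbol{\lambda}=x+\sum_jq_{j+1}y_j$, and \eqref{joint}
gives
\begin{align}
\label{marg}
f_1(z)=C_\beta\int_0^\infty x^\alpha e^{-(n-\beta)x}
\int\limits_{0<y_1<\cdots<y_N}\Delta_N^2(\boldsymbol{y})
\prod_{j=1}^N(x+y_j)^\alpha y_j^2e^{-y_j}
\int\limits_{\mathcal{S}_N(1-z)}e^{\beta\boldsymbol{q}\cdot\boldsymbol{y}}
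\dd\boldsymbol{q}\dd\boldsymbol{y}\dd x.
\end{align}
For $\beta>0$, Lemma~\ref{lem} turns this into
\begin{align}
\label{fQ}
f_1(z)&=C_\beta\,\beta^{2-n}\int_0^\infty x^\alpha e^{-(n-\beta)x}
\mathcal{Q}(x)\dd x,\\
\label{Q}
\mathcal{Q}(x)&=\int_{(0,\infty)^N}\Delta_N(\boldsymbol{y})
\prod_{j=1}^N(x+y_j)^\alpha\phi_j(y_j)\,y_j^2e^{-y_j}\dd y_j.
\end{align}
In terms of the polynomials\footnote{In Laguerre notation,
$P_k(x)=L_k^{(2)}(-x)/(k+2)!$. Only the definition \eqref{P} is used.}
\begin{align}
\label{P}
P_k(x)=\sum_{p=0}^k\frac{x^p}{p!\,(p+2)!\,(k-p)!},
\end{align}
Appendix~\ref{appA} shows that
\begin{align}
\label{Qval}
\mathcal{Q}(x)=\frac{G(m-1)G(m+1)}{G(\alpha)}\,\frac{c^{n-2}}{(1-c)^{n+1}}\,
\det\left[\frac{(-\tau)^i}{(n+i-2)!}\quad P_{n+i-2}^{(j-1)}(x)
\right]_{\substack{i=0,\ldots,\alpha\\ j=1,\ldots,\alpha}}.
\end{align}
Here $i$ labels the rows, the first expression is the first column, and $j$
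labels the other $\alpha$ columns. Differentiating \eqref{P} gives the entries
of those columns:
\begin{align*}
P_{n+i-2}^{(j-1)}(x)=\sum_{k=0}^{m-j-1}
\frac{x^k}{k!\,(j+k+1)!\,\Gamma(n+i-j-k)}.
\end{align*}
When \eqref{Qval} is inserted in \eqref{fQ}, the factors $G$ combine to
\begin{align*}
\frac{G(m+1)G(m-1)}{G(m)G(n-1)}=m!\prod_{j=1}^\alpha(m-j-1)!.
\end{align*}
We expand by linearity in the last $\alpha$ columns and use
$\int_0^\infty x^pe^{-(n-\beta)x}\dd x=p!/(n-\beta)^{p+1}$. The result is
\eqref{main} below. For $n=2$ we may also expand $(x+y_1)^\alpha$ directly in
\eqref{Q}, which gives
\begin{align*}
\mathcal{Q}(x)=\sum_{k=0}^\alpha\binom{\alpha}{k}
\frac{(k+2)!\,x^{\alpha-k}}{(1-c)^{k+3}},\qquad
C_\beta=\frac{(1-\beta)^{\alpha+2}}{\alpha!\,(\alpha+1)!},
\end{align*}
and then \eqref{fQ} becomes \eqref{two}. Both formulas extend to $\beta=0$,
because \eqref{marg} is continuous there by dominated convergence. We have
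proved the following theorem, which is \cite[Theorem 3]{ddc}.

\begin{theorem}
\label{thmmin}
Let $\mathbf{W}\sim\mathcal{CW}_n(m,\mathbf{I}_n+\theta\mathbf{vv}^\dagger)$
with $m=n+\alpha\geq n\geq2$, $\|\mathbf{v}\|=1$, and $\theta\geq0$, and let
$\beta=\theta/(1+\theta)$. For $0<z<1$, the p.d.f.\ of $Z_1^{(n)}$ is
\begin{align}
\label{main}
f_1(z)={}&\frac{(1-\beta)^{n+\alpha}(1-z)^{n-2}}{[1-\beta(1-z)]^{n+1}}
\sum_{k_1=0}^{n+\alpha-2}\cdots\sum_{k_\alpha=0}^{n-1}
\frac{(\alpha+|\boldsymbol{k}|)!}{(n-\beta)^{\alpha+|\boldsymbol{k}|+1}}
\prod_{j=1}^\alpha\frac{(n+\alpha-j-1)!}{(j+k_j+1)!\,k_j!}\nonumber\\
&\times\det\left[
\frac{(n+\alpha)!\,(-\beta)^i(1-z)^i}{(n+i-2)!\,[1-\beta(1-z)]^i}\quad
\frac{1}{\Gamma(n+i-j-k_j)}
\right]_{\substack{i=0,\ldots,\alpha\\ j=1,\ldots,\alpha}},
\end{align}
where $k_j$ runs up to $n+\alpha-j-1$ and $|\boldsymbol{k}|=\sum_jk_j$. If
$\alpha=0$, there is a single term, with $|\boldsymbol{k}|=0$. For $n=2$, an
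equivalent form is
\begin{align}
\label{two}
f_1(z)=\frac{(1-\beta)^{\alpha+2}}{(\alpha+1)!}\sum_{k=0}^\alpha
\frac{(k+2)!\,(2\alpha-k)!}
{k!\,(\alpha-k)!\,(2-\beta)^{2\alpha-k+1}[1-\beta(1-z)]^{k+3}}.
\end{align}
\end{theorem}

The large $n$ behavior is a direct consequence of the joint density
\eqref{joint}, independent of Lemma~\ref{lem} and Theorem~\ref{thmmin}. The
limit below, in the case of fixed $m-n$, is \cite[Corollary 2]{ddc}.

\begin{corollary}
\label{cor}
For $m\geq n\geq2$, $\theta\geq0$, and $0\leq z<1$,
\begin{align}
\label{bounds}
\frac{(1-z)^{n-1}}{(1+\theta z)^m}\leq\Pr\bigl\{Z_1^{(n)}\geq z\bigr\}
\leq\frac{(1-z)^{n-1}}{(1+\theta z)^m(1-\beta z)^{\alpha+1}}.
\end{align}
Consequently, if $\theta$ is fixed and $n\to\infty$ with $m/n\to1$, then
$nZ_1^{(n)}$ converges in distribution to $\chi_2^2/[2(1+\theta)]$.
\end{corollary}

\begin{IEEEproof}
The argument is given in Appendix~\ref{appB}.
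\end{IEEEproof}

\begin{remark}
The densities converge too. The innermost integral in \eqref{marg} equals
$(1-z)^{n-2}\int_{\mathcal{S}_N(1)}e^{c\boldsymbol{q}\cdot\boldsymbol{y}}
\dd\boldsymbol{q}$, so $f_1$ is non-increasing. For $0<h<t$, the p.d.f.\ of
$nZ_1^{(n)}$ at $t$ therefore lies between its averages over $[t,t+h]$ and
$[t-h,t]$. Letting $n\to\infty$ and then $h\to0$ shows that it tends to
$(1+\theta)e^{-(1+\theta)t}$.
\end{remark}

\subsection{The P.D.F. of $Z_n^{(n)}$}

Let $\beta>0$. In \eqref{joint}, fix $q_n=z$ and write $\lambda_n=x$ and
$\lambda_j=y_j$ for $j\leq N$. Lemma~\ref{lem} gives
\begin{align*}
f_n(z)=C_\beta\,\beta^{2-n}\int_0^\infty x^\alpha e^{-(1-\beta z)x}
\int_{(0,x)^N}\Delta_N(\boldsymbol{y})
\prod_{j=1}^N\phi_j(y_j)\,y_j^\alpha(x-y_j)^2e^{-y_j}\dd y_j\dd x.
\end{align*}
Substitute $y_j=xt_j$ and set $t=t_N$. The total power of $x$ is then
$\alpha+(N-1)^2+N(\alpha+3)=n^2+n\alpha-n+1$. Moreover,
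$\Delta_N(\boldsymbol{t})=\det[(t-t_j)t_j^{i-1}]_{i,j=1,\ldots,n-2}$, and
$t_j$ occurs only in column $j$. Integrating that column against
$t_j^{\alpha+j-1}(1-t_j)^2e^{-xt_j}$ for each $j\leq n-2$ yields
\cite[Theorem 4]{ddc}.

\begin{theorem}
In the setting of Theorem~\ref{thmmin} with $\theta>0$, the p.d.f.\ of
$Z_n^{(n)}$ is
\begin{align*}
f_n(z)={}&\frac{C_\beta}{\beta^{n-2}}\int_0^\infty
x^{n^2+n\alpha-n+1}e^{-(1-\beta z)x}
\int_0^1e^{-[1-\beta(1-z)]xt}\,t^\alpha(1-t)^2\\
&\qquad\times\det\left[t\mathcal{A}_{i,j}^{(\alpha)}(x)
-\mathcal{A}_{i,j}^{(\alpha+1)}(x)\right]_{i,j=1,\ldots,n-2}\dd t\dd x,
\end{align*}
where $\mathcal{A}_{i,j}^{(\alpha)}(x)
=\int_0^1s^{\alpha+i+j-2}(1-s)^2e^{-xs}\dd s$.
\end{theorem}

The last integral is Euler's representation of
$\mathcal{B}(3,\alpha+i+j-1)\,{}_1F_1(\alpha+i+j-1;\alpha+i+j+2;-x)$, with
$\mathcal{B}$ the beta function, which is the form used in \cite{ddc}.

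\section{Conclusions}

The exact p.d.f.s of the two extreme projections and the limit law of
$Z_1^{(n)}$ all follow from the joint density \eqref{joint} by elementary
integration and linear algebra. Separating the limit law from the finite
formula also gives the non-asymptotic bounds \eqref{bounds} and replaces the
assumption that $m-n$ is fixed by $m-n=o(n)$. We have not revisited the
supplementary results of \cite{ddc}, namely the special function forms in small
cases, the second eigenvector, and the real and singular ensembles. In the real
case the projections are not uniform on the simplex when $\theta=0$, so the
arguments above do not apply as they stand.

\appendices

\section{The Evaluation of $\mathcal{Q}(x)$ in \eqref{Q}}
\label{appA}

Let $\mathbf{M}$ be the square matrix of order $N+\alpha=m-1$ whose row $k$,
for $k=0,\ldots,m-2$, is
\begin{align*}
\bigl(P_k(-y_1),\ldots,P_k(-y_N),\;
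P_k(x),P_k'(x),\ldots,P_k^{(\alpha-1)}(x)\bigr).
\end{align*}
By subtracting multiples of earlier rows, we may replace each polynomial
$P_k(t)$ by $(t-x)^k/[k!(k+2)!]$. Take out these denominators, whose product is
$G(m-1)G(m+1)$. The $j$th of the last $\alpha$ columns is left with a single
nonzero entry, $(j-1)!$ in row $j-1$. Expanding along these columns gives
\begin{align}
\label{vand}
\frac{G(m-1)G(m+1)}{G(\alpha)}\det\mathbf{M}
&=(-1)^{N\alpha}\det\left[(-x-y_j)^{\alpha+i-1}\right]_{i,j=1,\ldots,N}
\nonumber\\
&=(-1)^{N(N-1)/2}\Delta_N(\boldsymbol{y})\prod_{j=1}^N(x+y_j)^\alpha.
\end{align}
To find $\mathcal{Q}(x)$, it is therefore enough to integrate column $j$ of the
original matrix $\mathbf{M}$ against $\phi_j(y_j)y_j^2e^{-y_j}$, for
$j=1,\ldots,N$. By \eqref{P} and the binomial theorem, for $s<1$,
\begin{align}
\label{binom}
\int_0^\infty P_k(-y)\,e^{sy}y^2e^{-y}\dd y
=\sum_{p=0}^k\frac{(-1)^p}{p!\,(k-p)!\,(1-s)^{p+3}}
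=\frac{(-s)^k}{k!\,(1-s)^{k+3}}.
\end{align}

For $j<N$, the integrated column is the $(j-1)$th derivative of \eqref{binom}
at $s=0$. It has $(-1)^{j-1}$ in row $j-1$ and zeros below. The integrated
matrix is thus block upper triangular, and its leading block of order $N-1$ has
determinant $(-1)^{(N-1)(N-2)/2}$.

The other diagonal block has rows $k=n+i-2$, $i=0,\ldots,\alpha$. Its last
$\alpha$ columns are still $P_{n+i-2}^{(j-1)}(x)$, and its first column is
\eqref{binom} at $s=c$, namely
\begin{align*}
(-1)^{N-1}\frac{c^{n-2}}{(1-c)^{n+1}}\cdot\frac{(-\tau)^i}{(n+i-2)!}.
\end{align*}
The signs from the two blocks multiply to $(-1)^{N(N-1)/2}$ and cancel the sign
in \eqref{vand}. This proves \eqref{Qval}.

\section{Proof of Corollary~\ref{cor}}
\label{appB}

Let $\mathbf{e}_\ell$ be the $\ell$th coordinate vector. The substitution
$\boldsymbol{q}=z\mathbf{e}_\ell+(1-z)\boldsymbol{q}'$ maps $\mathcal{S}_n(1)$
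onto its subset $\{q_\ell\geq z\}$, with Jacobian $(1-z)^{n-1}$. Since
$\beta\boldsymbol{q}\cdot\boldsymbol{\lambda}
=\beta z\lambda_\ell+c\,\boldsymbol{q}'\cdot\boldsymbol{\lambda}$ and
$(1-c)/(1-\beta)=1+\theta z$, the density \eqref{joint} satisfies
\begin{align*}
p_\beta(\boldsymbol{\lambda},\boldsymbol{q})
=(1+\theta z)^{-m}e^{\beta z\lambda_\ell}\,
p_c(\boldsymbol{\lambda},\boldsymbol{q}').
\end{align*}
Integration gives, for every $\ell$, the exact identity
\begin{align}
\label{tail}
\Pr\bigl\{Z_\ell^{(n)}\geq z\bigr\}
=\frac{(1-z)^{n-1}}{(1+\theta z)^m}\,
\mathbb{E}_c\bigl\{e^{\beta z\lambda_\ell}\bigr\},
\end{align}
where $\mathbb{E}_c$ refers to the single-spiked model with $c$ in place of
$\beta$.

In that model, choose coordinates so that $\mathbf{v}=\mathbf{e}_1$. The rows
$\mathbf{r}_1,\ldots,\mathbf{r}_n\in\mathbb{C}^m$ of $\mathbf{X}$ are then
independent, $\mathbf{r}_n$ is standard Gaussian, and
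\begin{align*}
0\leq\lambda_1
=\min_{\mathbf{a}\neq\mathbf{0}}
\frac{\|\sum_ja_j\mathbf{r}_j\|^2}{\|\mathbf{a}\|^2}
\leq\min_{\mathbf{a}:\,a_n=1}\Bigl\|\sum_ja_j\mathbf{r}_j\Bigr\|^2.
\end{align*}
The right side is the squared distance from $\mathbf{r}_n$ to the span of the
other rows, which almost surely has codimension $\alpha+1$. It is therefore
distributed as a sum of $\alpha+1$ independent unit exponentials. Hence
$1\leq\mathbb{E}_c\{e^{\beta z\lambda_1}\}\leq(1-\beta z)^{-\alpha-1}$, and
\eqref{bounds} follows from \eqref{tail}.

Finally, fix $t\geq0$ and put $z=t/n$. If $m/n\to1$, then $\alpha/n\to0$, and
both bounds in \eqref{bounds} tend to
$e^{-(1+\theta)t}=\Pr\{\chi_2^2/[2(1+\theta)]\geq t\}$. This completes the
proof.

\end{document}
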